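# The Fleming–Viot Spine as an Approximate Sample: total variation bounds via conditional particle systems, and an application to Brownian motion in arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fleming–Viot particle systems approximate a killed Markov process conditioned on survival. Their genealogy also produces one immortal trajectory, the *spine*. Bieniek and Burdzy (2018) proved that, for a finite-state chain and many particles, the spine resembles the chain conditioned to survive forever and branches twice as often as a typical particle. The question for general driving processes has remained open. We answer it whenever the conditioned process is geometrically ergodic in suitable weighted norms. On $[0,t]$, the $N$-particle system together with its spine is within total variation distance $C\sqrt{(1+t)/N}$ of an explicit conditional particle system, and this order is optimal. The proof adapts the analysis of sequential Monte Carlo with one and two fixed trajectories due to Andrieu, Lee and Vihola and to Huggins and Roy. The result covers Brownian motion in every domain of finite volume, with no condition on the boundary.

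## 1. Introduction

Fleming–Viot particle systems are a standard Monte Carlo method for Markov processes conditioned not to be killed [8, 10, 20]. A population of $N$ particles moves independently, and a particle that dies restarts from the position of another. Most of the theory concerns the empirical distribution of the current positions; see [9] for recent time-uniform results.

The same dynamics also yields a path. Tracing ancestors back from ever later times leaves a line of descent that never dies out, called the spine [4, 15]. One expects it to be an approximate sample from the *Q-process*, which is the driving process conditioned to survive forever. Bieniek and Burdzy [4] proved this, as $N\to\infty$, for chains on a finite set. They also showed that the spine branches at twice the typical rate, and they left general driving processes open. Burdzy and Engländer [7] proved weak convergence of the spine for Brownian motion in a bounded Lipschitz domain with Lipschitz constant less than one. Tough [19] found the scaling limit of family sizes for reflected diffusions with soft killing and for Brownian motion in smooth domains, and connected it with the spine. Weighting families by the principal eigenfunction, as we do below, is central to his analysis. To our knowledge, no result covers general driving processes or rough domains, and no rate of convergence is known.

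We obtain all three using an idea of Huggins and Roy [16], which builds on [1, 2]. They express the density of a trajectory drawn from a particle filter as an expectation under the filter with that trajectory held fixed. Fixing a second trajectory and applying Jensen's inequality then gives a minorization condition.

Over a whole run, such bounds show closeness to the target only for times much shorter than $N$, whereas the spine takes a time of order $N$ to emerge. We therefore use the idea on two scales. One fixed trajectory handles the observed window $[0,t]$. Two fixed trajectories, over a short interval, give a lower bound on the probability that two particles become exchangeable. That bound drives a contraction which determines each particle's chance of founding the spine.

The rest of this section defines the two particle systems, states the main bound, and specializes it to Brownian motion.

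### 1.1. (Conditional) Fleming–Viot systems

Let $\xi$ be a Borel right process with càdlàg paths in a Polish space $E$, killed at time $\tau$. Write $P_tg(x)=\mathbb E_x[g(\xi_t);\,t<\tau]$. We assume that $\mathbb P_x(\tau=t)=0$ for all $x$ and $t$, so independent copies never die simultaneously.

The *Fleming–Viot system* $\mathbf X_t=(X^1_t,\dots,X^N_t)$, $N\ge2$, starts from $\mathbf x\in E^N$ and evolves as follows.

- Between deaths, the particles move as independent copies of $\xi$.
- A particle that dies chooses a *parent* uniformly among the other $N-1$ particles and is reborn at the parent's position.

Let $J_t$ count the rebirths up to time $t$, and let $\zeta\le\infty$ be the time at which they accumulate. Explosion, meaning $\zeta<\infty$, can occur [5, 17], and we do not exclude it. The *history* $\mathcal H_t$ records all trajectories, deaths and parents on $[0,t]$.

A *line of descent* assigns a label $\iota_t$ to each $t<\zeta$ so that $\iota_u$ is the ancestor of $\iota_t$ whenever $u\le t$. There is at least one line, by König's lemma. There are at most $N$, because two lines that differ at one time differ at all later times. The *spine* is a line chosen uniformly among them, and its path is $Y_t=X_t^{\iota_t}$. When the line is unique, this is the spine of [4]. On $\{\zeta\le t\}$ we give $(\mathcal H_t,\iota_t)$ a cemetery value.

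**Assumption 1.A.** There are constants $\lambda,\gamma,C_0>0$, a probability measure $\nu$, and measurable functions $\psi\ge1$ and $0<h\le C_0\psi$, with $\nu(h)=1$ and $\nu(\psi^2)<\infty$, such that for $p\in\{1,2\}$, $t\ge0$ and $|g|\le\psi^p$,
$$
\bigl|e^{\lambda t}P_tg-\nu(g)h\bigr|\le C_0e^{-\gamma t}\psi^p. \tag{1.1}
$$

In bounded domains one can usually take $\psi\equiv1$. Under Assumption 1.A, the law of $\xi_{[0,t]}$ given $\tau>T$ converges as $T\to\infty$ to the law $\mathbb Q_x$ of the Q-process, where
$$
d\mathbb Q_x=e^{\lambda t}\,\frac{h(\xi_t)}{h(x)}\,\mathbf 1\{t<\tau\}\,d\mathbb P_x\qquad\text{on }[0,t]. \tag{1.2}
$$
Let $m$ be the empirical measure of $\mathbf x$, and put
$$
w_j(\mathbf x)=\frac{h(x_j)}{\sum_kh(x_k)},\qquad \mathbb Q_{\mathbf x}=\sum_jw_j(\mathbf x)\,\mathbb Q_{x_j}.
$$

The *conditional system*, with law $\widetilde{\mathbb P}$, has one marked particle.

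- The initial mark $\iota_0$ is drawn from $w(\mathbf x)$, and a path $Y$ is drawn from $\mathbb Q_{x_{\iota_0}}$.
- The marked particle follows $Y$. The others move as independent copies of $\xi$.
- When particle $i$ dies, a label $j$ is drawn uniformly from all $N$ labels. If $j\ne i$, then $j$ is the parent. If $j=i$, the marked particle is the parent and passes the mark to $i$.

Thus the marked particle is chosen as parent with probability $2/N$, and every other survivor with probability $1/N$. For bounded killing rates, a system of this kind appears in [3]. It is a fixed-population form of the size-biased tree of [6].

### 1.2. Controlling the spine with the conditional system

We fix $a\in(0,1)$ and consider initial configurations with
$$
m(h)\ge a,\qquad m(\psi^2)\le 1/a. \tag{1.3}
$$
When $\psi\equiv1$, this keeps the $\infty$-effective sample size of [16], namely $\sum_jh(x_j)/\max_jh(x_j)$, above $aN/C_0$.

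**Theorem 1.1.** *If Assumption 1.A holds, there is a constant $C$, depending only on the driving process and $a$, such that for all $N\ge2$, $t\ge0$ and $\mathbf x$ satisfying (1.3),*
$$
d_{TV}\Bigl(\mathbb P[(\mathcal H_t,\iota_t)\in\cdot\,],\ \widetilde{\mathbb P}[(\mathcal H_t,\iota_t)\in\cdot\,]\Bigr)\le C\sqrt{\frac{1+t}{N}}.
$$

Keeping only the marked path gives the following.

**Corollary 1.2.** *Under the same conditions, the law of the spine on $[0,t]$ is within total variation distance $C\sqrt{(1+t)/N}$ of $\mathbb Q_{\mathbf x}$ restricted to $[0,t]$.*

The approximation therefore holds on windows of length $o(N)$. The theorem also determines the branching along the spine. Let $B_t$ count the rebirths in $[0,t]$ whose parent is the spine, and let $\Lambda_t=-\log mP_t1$. The average particle is chosen as a parent about $\Lambda_t$ times.

**Corollary 1.3.** *Fix $t$ and let $N\to\infty$ along configurations satisfying (1.3). The total variation distance between the law of $(Y_{[0,t]},B_t)$ and $\mathbb Q_{\mathbf x}\otimes\mathrm{Poisson}(2\Lambda_t)$ tends to zero.*

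**Remark 1.4.** The order in Theorem 1.1 is optimal. If $E$ is a single point with killing rate $\lambda$, then $J_t$ is Poisson with mean $N\lambda t$ under $\mathbb P$ and $(N-1)\lambda t$ under $\widetilde{\mathbb P}$. For $t\ge1$, the distance between these laws has order $\min\{1,\sqrt{t/N}\}$.

### 1.3. Application to Brownian motion

**Theorem 1.5.** *Let $D\subset\mathbb R^d$ be a connected open set of finite volume, and let $\xi$ be Brownian motion killed on leaving $D$. Then Assumption 1.A holds with $\psi\equiv1$. In particular, Theorem 1.1 and its corollaries apply whenever a fixed positive fraction of the particles starts in a fixed compact subset of $D$.*

Compared with [7], this removes the boundary condition, replaces weak convergence by a total variation rate, and identifies the branching along the spine.

## 2. Preliminaries

Write $m_t$ for the empirical measure of $\mathbf X_t$ and $(\mathcal F_t)$ for the filtration of the history. Let $\Theta(\mathbf x)=m(\psi^2)\ge1$. A vector $f\in\mathbb R^N$ assigns a value to each initial particle. We write $f^t_k$ for the value that particle $k$ at time $t$ inherits from its ancestor at time $0$. Unless stated otherwise, $C$ depends only on the driving process and $a$, and may change from line to line.

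Define
$$
u_j(\mathbf x)=\mathbb P(\iota_0=j).
$$
Permuting the coordinates of $\mathbf x$ permutes those of $u(\mathbf x)$. On $\{t<\zeta\}$, lines of descent correspond bijectively to those of the system restarted at time $t$. Hence
$$
\mathbb P(\iota_t=k\mid\mathcal F_t)=u_k(\mathbf X_t)\qquad\text{on }\{t<\zeta\}. \tag{2.1}
$$

### 2.1. The driving process

Applying (1.1) to $P_{t+v}$ and letting $v\to\infty$ gives $P_th=e^{-\lambda t}h$ and $\nu P_t=e^{-\lambda t}\nu$. Inequality (1.1) also gives $P_t\psi^2\le C\psi^2$ for all $t$.

If $\nu(B)>0$, then (1.1) shows that $P_n(x,B)>0$ for all large $n$. So $P_1$ is irreducible, with maximal irreducibility measure $\nu$. Every irreducible kernel on a countably generated space has a small set of positive measure [18, Theorem 2.1]. That is, there are $s_0>0$, $\epsilon\in(0,1]$, a set $K$ with $\nu(K)>0$, and a probability measure $\rho$ such that
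$$
P_{s_0}(x,\cdot)\ge\epsilon\rho\qquad\text{for all }x\in K. \tag{2.2}
$$

### 2.2. The normalization constant

The survival probability $mP_t1$ is estimated by
$$
\hat Z_t=(1-1/N)^{J_t}\,\mathbf 1\{t<\zeta\}.
$$
Any expression with a factor $\hat Z_t$ is taken to be zero on $\{\zeta\le t\}$. The next lemma is a weighted form of known estimates [10, 20]; it is proved in Appendix A.

**Lemma 2.1.** *Let $f\in\mathbb R^N$, and let $g$ satisfy $P_t|g|(x_j)<\infty$ for all $j$. Then $\Gamma_t=\hat Z_t\sum_kf^t_k\,g(X^k_t)$ satisfies*
$$
\mathbb E\Gamma_t=\sum_jf_j\,P_tg(x_j),\qquad \operatorname{Var}\Gamma_t\le3\sum_jf_j^2\,P_t(g^2)(x_j).
$$

Define
$$
R_t(g)=\frac{e^{\lambda t}\hat Z_t\,m_t(g)}{m(h)},\qquad M_t=R_t(h).
$$
By Lemma 2.1, $M$ is a martingale with mean one. For $|g|\le\psi$, the lemma and (1.1) give
$$
|\mathbb ER_t(g)-\nu(g)|\le C_0e^{-\gamma t}\frac{m(\psi)}{m(h)},\qquad
\operatorname{Var}R_t(g)\le\frac{Ce^{2\lambda t}\,\Theta(\mathbf x)}{N\,m(h)^2}. \tag{2.3}
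$$
The variance bound also holds for $M_t$, since $h\le C_0\psi$.

## 3. Conditional Fleming–Viot Systems

### 3.1. One fixed trajectory

**Proposition 3.1.** *The conditional system does not explode, and for every measurable $F\ge0$,*
$$
\widetilde{\mathbb E}\,F(\mathcal H_t,\iota_t)=\mathbb E\Bigl[M_t\sum_iw_i(\mathbf X_t)\,F(\mathcal H_t,i)\Bigr].
$$

*Proof.* Fix the number $n$ of rebirths in $[0,t]$, the labels of the dying particles and their parents, and the final marked label $i$. Tracing back from $i$ determines the marked label at every time. On this event the two laws differ by three factors.

1. The initial mark contributes $w_{\iota_0}(\mathbf x)$.
2. Each prescribed choice of parent and mark has probability $1/N$, where the choice of parent under $\mathbb P$ has probability $1/(N-1)$. This contributes $(1-1/N)^n$.
3. Between rebirths the marked particle moves independently of the others, which determine the length $v$ of the interval. By (1.2), a segment from $y$ to $y'$ contributes $e^{\lambda v}h(y')/h(y)$.

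The product is $e^{\lambda t}\hat Z_t\,h(X^i_t)/\sum_jh(x_j)=M_tw_i(\mathbf X_t)$. Summing over the fixed data proves the identity on $\{t<\zeta\}$. Taking $F=1$ gives $\widetilde{\mathbb P}(t<\zeta)=\mathbb EM_t=1$. ∎

Conditioning on $Y$ shows that a line selected with weights $w(\mathbf X_t)$ has density $\widetilde{\mathbb E}[1/M_t\mid Y]$ relative to $\mathbb Q_{\mathbf x}$. This is the continuous-time form of the identity in [16]. The spine is selected with weights $u(\mathbf X_t)$ instead, so the main task is to compare $u$ with $w$.

### 3.2. Two fixed trajectories

We apply Nummelin splitting [18] on $[0,s_0]$. Let label $k$ follow an independent path $\xi^k$ until its first death. All its later paths and parent choices use separate randomness attached to $k$.

If $x_k\in K$ and $\xi^k$ survives to time $s_0$, say that $k$ *regenerates* with probability
$$
\epsilon\,\frac{d\rho}{dP_{s_0}(x_k,\cdot)}(\xi^k_{s_0}).
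$$
Thus $\mathbb P(k\text{ regenerates},\ \xi^k_{s_0}\in dz)=\epsilon\rho(dz)$. Let $I$ be the set of regenerating labels that are not chosen as a parent during $[0,s_0]$. Put $I=\emptyset$ if $\zeta\le s_0$.

**Lemma 3.2.** *The set $I$ has the following properties.*

1. *Given $I$ and the history of the labels outside $I$, the positions $(X^k_{s_0})_{k\in I}$ are independent with law $\rho$.*
2. *Suppose $m(K)\ge\nu(K)/2$ and $N\ge8/\nu(K)$. If $k\ne l$ and $x_k,x_l\in K$, then*
$$
\mathbb E[\hat Z_{s_0};\ k,l\in I]\ge\theta_0:=\epsilon^5\nu(K)^3/64.
$$

*Proof.* Fix a nonempty set $I_0$. The event $\{I=I_0\}$ is the intersection of two events. The first is that every label in $I_0$ regenerates. The second is that the other labels never choose a parent in $I_0$, do not explode, and choose each regenerating label among themselves at least once. The second event depends only on randomness attached to the other labels, and on it so does their history. This proves (1).

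For (2), hold the trajectories of $k$ and $l$ fixed. Both regenerate with probability $\epsilon^2$. As long as neither is chosen as a parent, the remaining particles form a Fleming–Viot system of size $N-2$, with an extra factor $(N-3)/(N-1)$ at each rebirth. Use primes for this smaller system. Including the factor $1-1/N$ from $\hat Z$, we get
$$
\mathbb E[\hat Z_{s_0};\ k,l\in I]=\epsilon^2\,\mathbb E'\bigl[(1-3/N)^{J'_{s_0}};\ s_0<\zeta'\bigr].
$$
For $N\ge4$ we have $1-3/N\ge(1-1/(N-2))^3$. Jensen's inequality and Lemma 2.1 therefore bound the right side below by
$$
\epsilon^2\,\mathbb E'[(\hat Z'_{s_0})^3]\ge\epsilon^2(m'P_{s_0}1)^3.
$$
Finally, $m'P_{s_0}1\ge\epsilon\,m'(K)\ge\epsilon\,\nu(K)/4$. ∎

## 4. Main Results

We show that averaging an inherited vector over $I$ preserves its expected value on the spine and contracts its norm. Iterating proves that $u$ is close to $w$.

Decrease $a$ if necessary so that $a\le2/(3\nu(\psi))$, and define
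$$
\mathcal G=\{\mathbf x:\ m(h)\ge a,\ m(\psi)\le1/a\}.
$$
Every configuration satisfying (1.3) lies in $\mathcal G$. Set
$$
\theta=\tfrac12\rho(h)\,\theta_0\,\nu(K),\qquad
\delta=\min\Bigl\{\frac12,\ \frac{\theta\,\nu(K)}{1+\nu(\psi^2)}\Bigr\},\qquad V=h+\delta\psi^2,
$$
and
$$
\|f\|_{\mathbf x}^2=\frac{\sum_jV(x_j)f_j^2}{\sum_jh(x_j)}.
$$
Call $f$ *centered at* $\mathbf x$ if $w(\mathbf x)\cdot f=0$. Write $\operatorname{osc}f=\max_jf_j-\min_jf_j$.

### 4.1. A contraction for inherited vectors

**Proposition 4.1.** *There are constants $s>0$, $\beta<1$ and $C$ with the following property. For every $N\ge2$ and $\mathbf x\in\mathcal G$ there is an event $A\in\mathcal F_s$, on which $s<\zeta$ and $\mathbf X_s\in\mathcal G$, such that*
$$
\mathbb P(A^c)\le C\,\Theta(\mathbf x)/N,\qquad \mathbb E[\Theta(\mathbf X_s);A]\le\tfrac12\Theta(\mathbf x)+C. \tag{4.1}
$$
*Moreover, for every $f$ centered at $\mathbf x$ there is a random vector $f'$ on $A$, centered at $\mathbf X_s$, with $\operatorname{osc}f'\le\operatorname{osc}f$ and*
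$$
\mathbb E\bigl[\|f'\|_{\mathbf X_s};A\bigr]\le\beta\|f\|_{\mathbf x}, \tag{4.2}
$$
$$
\bigl|\mathbb E[f_{\iota_0};A]-\mathbb E[u(\mathbf X_s)\cdot f';A]\bigr|\le CN^{-1/2}\|f\|_{\mathbf x}. \tag{4.3}
$$

*Proof.* We take $s=r+s_0$, with $r$ a large constant. In this proof $C$ does not depend on $r$, while $C_r$ may. Write $\Theta=\Theta(\mathbf x)$ and $H=\sum_jh(x_j)\ge aN$.

After fixing $r$ we will choose a small constant $c>0$. If $\Theta>cN$, the choice $A=\emptyset$ satisfies all the claims with constant $1/c$. We may therefore assume $\Theta\le cN$. In particular, $N\ge1/c$ is as large as needed.

*Step 1: the event.* Let $\eta=\min\{\delta/2,\nu(K)/5\}$, and define
$$
A_r=\bigl\{|R_r(g)-\nu(g)|\le\eta\ \text{ for }g=1,\mathbf 1_K\bigr\},
$$
$$
A=A_r\cap\bigl\{|R_s(g)-\nu(g)|\le\eta\ \text{ for }g=1,h,\psi\bigr\}.
$$
Take $r$ large enough that $C_0e^{-\gamma r}/a^2\le\eta/2$. Chebyshev's inequality and (2.3) give $\mathbb P(A^c)\le C_r\Theta/N$.

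We have $m_t(g)=R_t(g)/R_t(1)$ whenever $R_t(1)>0$. Hence on $A_r$,
$$
m_r(K)\ge\nu(K)/2,\qquad e^{\lambda r}\hat Z_r\ge a/2. \tag{4.4}
$$
On $A$ we have $s<\zeta$, $m_s(h)\ge2/3$ and $m_s(\psi)\le\frac32\nu(\psi)$, so $\mathbf X_s\in\mathcal G$. Also, by Lemma 2.1 and (1.1),
$$
\mathbb E[\Theta(\mathbf X_s);A]\le\tfrac54\,\mathbb ER_s(\psi^2)\le\tfrac54\bigl(\nu(\psi^2)+C_0e^{-\gamma s}\Theta/a\bigr).
$$
For large $r$ this proves (4.1).

*Step 2: averaging.* Apply the construction of Section 3.2 on $[r,s]$, obtaining a set $I$. Define $\tilde f$ from $f^s$ by replacing the coordinates in $I$ with their average. Note that $f^s_k=f^r_k$ for $k\in I$.

Condition on $\mathcal F_r$, on $I$, and on the history outside $I$. This determines $f^s$, $\tilde f$ and $\hat Z_s$. By Lemma 3.2(1), the positions $(X^k_s)_{k\in I}$ are exchangeable, and $A$ is invariant under permuting them. Using (2.1) and the permutation symmetry of $u$, we obtain
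$$
\mathbb E[f_{\iota_0};A]=\mathbb E[u(\mathbf X_s)\cdot f^s;A]=\mathbb E[u(\mathbf X_s)\cdot\tilde f;A]. \tag{4.5}
$$

*Step 3: the norm of $\tilde f$.* Averaging lowers the sum of squares over $I$ by
$$
\frac1{2|I|}\sum_{k,l\in I}(f^r_k-f^r_l)^2\ \ge\ \frac1{2N}\sum_{k,l\in I}(f^r_k-f^r_l)^2,
$$
where both sides are zero if $I$ is empty. Let $K_r=\{k:X^k_r\in K\}$ and $S=\sum_{k\in K_r}f^r_k$. On $A_r$, inequality (4.4) gives
$$
\frac1{2N}\sum_{k,l\in K_r}(f^r_k-f^r_l)^2\ge\frac{\nu(K)}2\sum_{k\in K_r}(f^r_k)^2-\frac{S^2}{N}.
$$
Now apply Lemma 2.1 to the unaveraged vector, and both parts of Lemma 3.2 to the decrease. Since $\rho(V)\ge\rho(h)$, we find that on $A_r$,
$$
\mathbb E\Bigl[\hat Z_s\sum_kV(X^k_s)\tilde f_k^2\Bigm|\mathcal F_r\Bigr]\le\hat Z_r\sum_k(f^r_k)^2\,W(X^k_r)+\rho(h)\theta_0\,\frac{\hat Z_rS^2}{N}, \tag{4.6}
$$
where $W=P_{s_0}V-\theta\mathbf 1_K$.

By (2.2), $0\le W\le C\psi^2$. By the choice of $\delta$,
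$$
e^{\lambda s_0}\nu(W)\le1+\delta\nu(\psi^2)-\theta\nu(K)\le1-\delta.
$$
Thus (1.1) gives
$$
e^{\lambda s}P_rW\le(1-\delta)h+Ce^{-\gamma r}\psi^2. \tag{4.7}
$$

Next consider the last term of (4.6). Since $f$ is centered, Lemma 2.1, (1.1) and Cauchy–Schwarz give
$$
\bigl|\mathbb E[e^{\lambda r}\hat Z_rS]\bigr|\le C_0e^{-\gamma r}\sum_j|f_j|\psi(x_j)\le C_0e^{-\gamma r}\Bigl(N\sum_jf_j^2\psi(x_j)^2\Bigr)^{1/2}.
$$
The variance of $e^{\lambda r}\hat Z_rS$ is at most $3e^{2\lambda r}\sum_jf_j^2$. By (4.4),
$$
\mathbb E\Bigl[\frac{e^{\lambda r}\hat Z_rS^2}{N};A_r\Bigr]\le\frac2{aN}\,\mathbb E\bigl[(e^{\lambda r}\hat Z_rS)^2\bigr]\le C\Bigl(e^{-2\gamma r}+\frac{e^{2\lambda r}}N\Bigr)\sum_jf_j^2\psi(x_j)^2. \tag{4.8}
$$

Integrate (4.6) over $A_r$. Since $W\ge0$, the restriction to $A_r$ can be dropped from the first term on the right. Lemma 2.1, (4.7) and (4.8) then yield
$$
e^{\lambda s}\,\mathbb E\Bigl[\hat Z_s\sum_kV(X^k_s)\tilde f_k^2;A_r\Bigr]\le\sum_jf_j^2\Bigl[(1-\delta)h(x_j)+C\Bigl(e^{-\gamma r}+\frac{e^{2\lambda r}}N\Bigr)\psi(x_j)^2\Bigr].
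$$
Choose $r$ large, and then $c$ small, so that the coefficient of $\psi^2$ is at most $(1-\delta)\delta$. The right side is then at most $(1-\delta)H\|f\|_{\mathbf x}^2$.

On $A$ we have
$$
e^{\lambda s}\hat Z_s\sum_kh(X^k_s)=M_sH\ge(1-\delta/2)H. \tag{4.9}
$$
Consequently,
$$
\mathbb E\bigl[\|\tilde f\|_{\mathbf X_s}^2;A\bigr]\le\frac{1-\delta}{1-\delta/2}\|f\|_{\mathbf x}^2\le(1-\delta/2)\|f\|_{\mathbf x}^2. \tag{4.10}
$$

*Step 4: centering.* Put $b=w(\mathbf X_s)\cdot\tilde f$ and $f'=\tilde f-b\mathbf 1$. Then $f'$ is centered at $\mathbf X_s$, and $\operatorname{osc}f'\le\operatorname{osc}f$.

The number $b$ is the average of $w(\mathbf X_s)\cdot f^s$ over all permutations of the positions in $I$. Exchangeability, Jensen's inequality and (4.9) give
$$
\mathbb E[b^2;A]\le\mathbb E\bigl[(w(\mathbf X_s)\cdot f^s)^2;A\bigr]\le\frac{C}{H^2}\,\mathbb E\Bigl[\Bigl(e^{\lambda s}\hat Z_s\sum_kh(X^k_s)f^s_k\Bigr)^2\Bigr].
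$$
The variable inside the last square has mean $\sum_jh(x_j)f_j=0$. By Lemma 2.1, its variance is at most $C_r\sum_jf_j^2\psi(x_j)^2\le C_rH\|f\|_{\mathbf x}^2$. Therefore
$$
\mathbb E[b^2;A]\le C_r\|f\|_{\mathbf x}^2/N. \tag{4.11}
$$
Together with (4.5), this proves (4.3).

Finally, $\|\mathbf 1\|^2_{\mathbf X_s}\le C\,\Theta(\mathbf X_s)$ on $A$. The triangle inequality and Cauchy–Schwarz, with (4.1), (4.10) and (4.11), give
$$
\mathbb E\bigl[\|f'\|_{\mathbf X_s};A\bigr]\le\Bigl(1-\frac\delta4+C_r\sqrt{\Theta/N}\Bigr)\|f\|_{\mathbf x}.
$$
Decreasing $c$ once more proves (4.2) with $\beta=1-\delta/8$. ∎

### 4.2. The probability of founding the spine

**Theorem 4.2.** *If Assumption 1.A holds, then for all $N\ge2$ and $\mathbf x\in\mathcal G$,*
$$
\sum_j|u_j(\mathbf x)-w_j(\mathbf x)|\le C\sqrt{\Theta(\mathbf x)/N}.
$$

*Proof.* Let $C_*$ be the constant in Proposition 4.1, and put $C_2=C_*/(1-\beta)$. On $\mathcal G$ we have $\sum_jh(x_j)\le NC_0/a$. Since $V\ge\delta$, it follows that $\max_j|f_j|\le C_1\sqrt N\|f\|_{\mathbf x}$, where $C_1=\sqrt{C_0/(a\delta)}$.

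We claim that for every $n\ge0$, every $\mathbf x\in\mathcal G$, and every centered $f$ with $\operatorname{osc}f\le2$,
$$
|u(\mathbf x)\cdot f|\le\Bigl(C_1\sqrt N\beta^n+\frac{C_2}{\sqrt N}\Bigr)\|f\|_{\mathbf x}+\frac{4C_*\bigl(\Theta(\mathbf x)+C_*n\bigr)}N. \tag{4.12}
$$
The case $n=0$ follows from the bound on $\max_j|f_j|$.

For the inductive step, note that $u(\mathbf x)\cdot f=\mathbb Ef_{\iota_0}$ and $\max_j|f_j|\le2$. Proposition 4.1 gives
$$
|u(\mathbf x)\cdot f|\le\frac{2C_*\Theta(\mathbf x)}N+\frac{C_*\|f\|_{\mathbf x}}{\sqrt N}+\mathbb E\bigl[|u(\mathbf X_s)\cdot f'|;A\bigr].
$$
Apply (4.12) to $(\mathbf X_s,f')$, and use (4.1) and (4.2). Since $C_*+\beta C_2=C_2$, this gives (4.12) with $n+1$ in place of $n$.

Now take $f$ to be the vector of signs of $u(\mathbf x)-w(\mathbf x)$, centered at $\mathbf x$. Then
$$
u(\mathbf x)\cdot f=\sum_j|u_j(\mathbf x)-w_j(\mathbf x)|,\qquad \|f\|_{\mathbf x}^2\le C\,\Theta(\mathbf x).
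$$
With $n=\lceil\log N/\log(1/\beta)\rceil$, the right side of (4.12) is at most
$$
C\Bigl(\sqrt{\Theta(\mathbf x)/N}+\frac{\Theta(\mathbf x)+\log N}{N}\Bigr).
$$
The left side is at most 2, so the theorem follows. ∎

### 4.3. Proof of Theorem 1.1

Restriction to a shorter interval cannot increase total variation, so we may assume $t=ns$ with $n\ge1$.

Relative to the law of the history, the pair $(\mathcal H_t,\iota_t)$ has density $u_i(\mathbf X_t)$ under $\mathbb P$, by (2.1). Under $\widetilde{\mathbb P}$ it has density $M_tw_i(\mathbf X_t)$, by Proposition 3.1. Since $M_t=0$ after explosion, the distance is at most
$$
\mathbb E(1-M_t)^++\mathbb E\Bigl[\sum_i|u_i(\mathbf X_t)-w_i(\mathbf X_t)|;\ t<\zeta\Bigr]. \tag{4.13}
$$

Let $\mathcal E_i$ be the event that $A$ occurs in each of the first $i$ intervals of length $s$, with $A$ defined each time from the current configuration. Iterating (4.1) gives
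$$
\sup_i\mathbb E[\Theta(\mathbf X_{is});\mathcal E_i]\le C,\qquad \mathbb P(\mathcal E_n^c)\le Cn/N. \tag{4.14}
$$
By Theorem 4.2, the second term of (4.13) is at most $Cn/N+CN^{-1/2}$.

For the first term, let $\sigma$ be the first $i$ such that $\mathcal E_i$ fails or $M_{is}>2$. On $\mathcal E_i$, the ratio $M_{(i+1)s}/M_{is}$ has conditional mean one. By (2.3), its conditional variance is at most $C\Theta(\mathbf X_{is})/N$. Orthogonality of martingale increments and (4.14) give
$$
\mathbb E\bigl[(M_{(\sigma\wedge n)s}-1)^2\bigr]\le Cn/N.
$$
Chebyshev's inequality and (4.14) then give $\mathbb P(\sigma\le n)\le Cn/N$. Hence
$$
\mathbb E(1-M_t)^+\le\mathbb E|M_{(\sigma\wedge n)s}-1|+\mathbb P(\sigma\le n)\le C\sqrt{n/N}+Cn/N.
$$
Total variation is at most one, so the result follows. ∎

## 5. Branching Along the Spine

*Proof of Corollary 1.3.* By Theorem 1.1, it suffices to work under $\widetilde{\mathbb P}$. There we may draw in advance the indicators $e_1,e_2,\dots$ that successive rebirths choose the marked parent. They are independent Bernoulli variables with parameter $2/N$, independent of $Y$, and $B_t=\sum_{k\le J_t}e_k$.

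By Cauchy–Schwarz,
$$
mP_t1\ge\frac{(mP_th)^2}{mP_t(h^2)}.
$$
So (1.3) keeps $\Lambda_t$ bounded as $N\to\infty$. Under $\mathbb P$, Lemma 2.1 shows that $\hat Z_t$ has mean $e^{-\Lambda_t}$ and variance at most $3/N$. Thus $J_t/N-\Lambda_t\to0$ in probability. Theorem 1.1 transfers this convergence to $\widetilde{\mathbb P}$.

For each $\eta>0$, the probability that $e_k=1$ for some $k$ with $|k-N\Lambda_t|\le\eta N$ is at most $4\eta+o(1)$. Consequently, $B_t=\sum_{k\le N\Lambda_t}e_k$ with probability tending to one. This sum is independent of $Y$, and its binomial law is within $o(1)$ of $\mathrm{Poisson}(2\Lambda_t)$ in total variation. ∎

**Remark 5.1.** Theorem 1.1 also describes the side branches at finite $N$. In the conditional system, each particle that leaves the spine moves as the unconditioned killed process. It is chosen as a parent with probability $1/N$ at each death, like any other unmarked particle.

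## 6. Brownian Motion and Other Driving Processes

*Proof of Theorem 1.5.* We use standard facts about the Dirichlet heat kernel [14]. It satisfies $p_t(x,y)\le(2\pi t)^{-d/2}$. Since $D$ has finite volume, it has an expansion
$$
p_t(x,y)=\sum_{i\ge1}e^{-\lambda_it}\phi_i(x)\phi_i(y)
$$
in orthonormal eigenfunctions. Connectedness gives $0<\lambda_1<\lambda_2$ and a positive continuous $\phi_1$.

We have $\sum_ie^{-\lambda_i}\phi_i(x)^2=p_1(x,x)\le1$. Hence $\phi_1$ is bounded. By Cauchy–Schwarz, for $t\ge1$,
$$
\bigl|e^{\lambda_1t}p_t(x,y)-\phi_1(x)\phi_1(y)\bigr|\le e^{\lambda_1}e^{-(\lambda_2-\lambda_1)(t-1)}.
$$
Integrating over $y\in D$ proves (1.1) for $t\ge1$, with
$$
\psi\equiv1,\qquad\lambda=\lambda_1,\qquad h=\phi_1\int_D\phi_1,\qquad\nu(dy)=\frac{\phi_1(y)\,dy}{\int_D\phi_1}.
$$
Enlarging $C_0$ covers $t<1$.

The expansion also shows that $t\mapsto P_t1(x)$ is continuous for $t>0$, so the lifetime has no atoms. Finally, $h$ is bounded below on compact subsets of $D$, which gives (1.3). ∎

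Assumption 1.A holds with $\psi\equiv1$ whenever the conditioned laws converge exponentially fast in total variation, uniformly in the starting point [11, 12]. Unbounded weights come from the Lyapunov criteria of [13]. For example, they cover continuous-time subcritical Galton–Watson processes whose offspring law has a moment of order $2q$ for some $q>1$, with $\psi(x)=x^q$.

**Remark 6.1.** The proof needs the exponential convergence in (1.1). We make no claim about processes without such a spectral gap, such as Brownian motion with constant negative drift on the half-line.

## Appendix A. Additional Proofs

### A.1. Proof of Lemma 2.1

Suppose first that $g$ is bounded. For $v\le t$, define
$$
b^k_v=f^v_k\,P_{t-v}g(X^k_v),\qquad \Gamma_v=\hat Z_v\sum_kb^k_v,\qquad S_v=\hat Z_v^2\sum_{k\ne l}b^k_vb^l_v.
$$
We split each death into two operations. First the dying particle's value becomes zero. Then it copies a survivor, and $\hat Z$ is multiplied by $1-1/N$.

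Between rebirths, up to and including the next death, the $b^k$ are independent bounded martingales. So $\Gamma$ and $S$ are martingales over these intervals.

Consider the $n$-th rebirth. Just before it, $\hat Z$ equals $z=(1-1/N)^{n-1}$. Let $\Sigma_1$ and $\Sigma_2$ be the sum and the sum of squares of the survivors' values. The conditional mean of $\Gamma$ after the rebirth is
$$
z\Bigl(1-\frac1N\Bigr)\Bigl(\Sigma_1+\frac{\Sigma_1}{N-1}\Bigr)=z\Sigma_1,
$$
which is its value before. Hence $\Gamma$ is a martingale. It is bounded and tends to zero at explosion, so the formula for the mean follows.

The conditional mean increment of $S$ at this rebirth is
$$
z^2\Bigl[\Bigl(1-\frac1N\Bigr)^2\Bigl(\Sigma_1^2-\Sigma_2+\frac{2\Sigma_1^2}{N-1}\Bigr)-(\Sigma_1^2-\Sigma_2)\Bigr]
=z^2\Bigl[\Bigl(\frac2N-\frac1{N^2}\Bigr)\Sigma_2-\frac{\Sigma_1^2}{N^2}\Bigr]\le\frac{2z^2\Sigma_2}N.
$$
Put $\Delta=\sum_jf_j^2P_t(g^2)(x_j)$. We have $(P_{t-v}g)^2\le P_{t-v}(g^2)$. Optional stopping of the first martingale, applied to $f^2$ and $g^2$, therefore bounds the expectation of $z\Sigma_2$ by $\Delta$ on the event that this rebirth occurs by time $t$. Summing over rebirths gives
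$$
\mathbb ES_t\le S_0+\frac{2\Delta}N\sum_{n\ge1}(1-1/N)^{n-1}=S_0+2\Delta.
$$
Also $S_0\le\Gamma_0^2$, and $\mathbb E[\hat Z_t^2\sum_k(b^k_t)^2]\le\Delta$ because $\hat Z_t\le1$. Thus $\mathbb E\Gamma_t^2\le\Gamma_0^2+3\Delta$.

For unbounded $g$, truncate. The mean formula follows by monotone convergence applied to positive and negative parts, and the variance bound follows by Fatou's lemma. ∎

## References

1. C. Andrieu, A. Doucet and R. Holenstein. Particle Markov chain Monte Carlo methods. *J. R. Stat. Soc. B* 72, 2010.
2. C. Andrieu, A. Lee and M. Vihola. Uniform ergodicity of the iterated conditional SMC and geometric ergodicity of particle Gibbs samplers. *Bernoulli* 24, 2018.
3. M. Arnaudon and P. Del Moral. A duality formula and a particle Gibbs sampler for continuous time Feynman–Kac measures on path spaces. *Electron. J. Probab.* 25, 2020.
4. M. Bieniek and K. Burdzy. The distribution of the spine of a Fleming–Viot type process. *Stochastic Process. Appl.* 128, 2018.
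5. M. Bieniek, K. Burdzy and S. Pal. Extinction of Fleming–Viot-type particle systems with strong drift. *Electron. J. Probab.* 17, 2012.
6. R. Lyons, R. Pemantle and Y. Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. *Ann. Probab.* 23, 1995.
7. K. Burdzy and J. Engländer. The spine of the Fleming–Viot process driven by Brownian motion. *Ann. Probab.* 52, 2024.
8. K. Burdzy, R. Hołyst and P. March. A Fleming–Viot particle representation of the Dirichlet Laplacian. *Comm. Math. Phys.* 214, 2000.
9. P. Cardaliaguet, M. Cirant, J. Jackson and P. E. Souganidis. Uniform in time weak convergence for a Fleming–Viot particle system with hard killing. arXiv:2609.22561, 2026.
10. F. Cérou, B. Delyon, A. Guyader and M. Rousset. A central limit theorem for Fleming–Viot particle systems. *Ann. Inst. Henri Poincaré Probab. Stat.* 56, 2020.
11. N. Champagnat and D. Villemonais. Exponential convergence to quasi-stationary distribution and Q-process. *Probab. Theory Related Fields* 164, 2016.
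12. N. Champagnat and D. Villemonais. Uniform convergence to the Q-process. *Electron. Commun. Probab.* 22, 2017.
13. N. Champagnat and D. Villemonais. General criteria for the study of quasi-stationarity. *Electron. J. Probab.* 28, 2023.
14. E. B. Davies. *Heat Kernels and Spectral Theory*. Cambridge University Press, 1989.
15. I. Grigorescu and M. Kang. Immortal particle for a catalytic branching process. *Probab. Theory Related Fields* 153, 2012.
16. J. H. Huggins and D. M. Roy. Sequential Monte Carlo as approximate sampling: bounds, adaptive resampling via ∞-ESS, and an application to particle Gibbs. *Bernoulli* 25, 2019.
17. Y. Lin and T. Lu. Branching explosion of Brownian Fleming–Viot systems. arXiv:2610.18802, 2026.
18. E. Nummelin. *General Irreducible Markov Chains and Non-Negative Operators*. Cambridge University Press, 1984.
19. O. Tough. Scaling limit of the Fleming–Viot multi-colour process. arXiv:2110.05049.
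20. D. Villemonais. General approximation method for the distribution of Markov processes conditioned not to be killed. *ESAIM Probab. Stat.* 18, 2014.
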